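\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\E{\mathbb E}

\title{Multiply intersecting families up to the critical bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of subsets is $r$-wise $t$-intersecting if any $r$ of its members
share at least $t$ points. Tokushige conjectured that a Frankl family has the
largest $p$-biased measure among such families. This is known for
$p\leq\frac12$, while the natural range is $p\leq 1-\frac1r$. We prove the
conjecture in the whole range when $t\leq(\log 2-\epsilon)r$ and
$r\geq r_0(\epsilon)$. The maximum is then $p^t$, and the constant $\log 2$ is
best possible. We also show that at $p=1-\frac1r$ the supremum is
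$\max\{p^t,\frac12\}+o(1)$ as $r\to\infty$, uniformly in $t$. The proof is
based on a discrete analogue of Ehrhard's inequality.
\end{abstract}
\maketitle

\section{Introduction}
Let $r\geq3$ and $n\geq t\geq1$, and write $[n]=\{1,\ldots,n\}$. Families
$\GG_1,\ldots,\GG_r\subset2^{[n]}$ are \emph{$r$-cross $t$-intersecting} if
$|G_1\cap\cdots\cap G_r|\geq t$ whenever $G_j\in\GG_j$ for all $j$. If this
holds with $\GG_1=\cdots=\GG_r=\GG$, then $\GG$ is \emph{$r$-wise
$t$-intersecting}. For $0<p<1$ and $q=1-p$ put
\[
 \mu_p(\GG):=\sum_{G\in\GG}p^{|G|}q^{n-|G|}.
\]
The basic examples are the Frankl families
\[
 \FF_s^t:=\{F\subset[n]:|F\cap[t+rs]|\geq t+(r-1)s\},\qquad t+rs\leq n.
\]
A copy of $\FF_0^t$ is called a \emph{$t$-star}, and it has measure $p^t$.
Tokushige \cite{T2005} conjectured that a Frankl family maximizes $\mu_p$ among
$r$-wise $t$-intersecting families. This is the biased form of a conjecture of
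Frankl on $k$-uniform families. As $s\to\infty$, the measure $\mu_p(\FF_s^t)$
tends to $0$, $\frac12$ or $1$ according as $p$ is below, equal to or above
$1-\frac1r$. We therefore call $1-\frac1r$ the \emph{critical bias}, and we
consider $p$ up to this value.

For $t=1$ the maximum is $p$ in the whole range \cite{FT}, and Chang, Liu and
Liu \cite{CLL} proved the corresponding product bound for $r$ families. For
$r=3$ and $t\geq15$, Tokushige \cite{T2023} found exactly the biases for which
the $t$-star is optimal. Recently the case $p=\frac12$ was settled by Frankl,
Wang, Yang and Zhang \cite{FWYZ} and by Ma \cite{Ma}, and all $p\leq\frac12$ by
Kupavskii and Shubin \cite{KS}. The last proof uses two random sets whose
complements cover the ground set, and such a pair exists only for
$p\leq\frac12$.

For $t\geq2$ we know of two results that reach the critical bias. Ma \cite{Ma}
proved the uniform conjecture in its full range when $t\leq r/180$. Secondly,
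the Erd\H os matching conjecture is now known for large ground sets \cite{EMC}.
Apply it to the complements of size $h$ on $rh+t-1$ points, and let
$h\to\infty$. This gives $\mu_p(\GG)\leq\max\{p^t,1-p^{r-1}\}$ at the critical
bias, so the $t$-star is optimal up to $t\approx0.458\,r$. The same reduction
cannot give more, because the second term is attained in the matching problem.

We determine asymptotically how large $t$ can be if the $t$-star is to be
optimal in the whole range. Logarithms are natural.

\begin{thm}\label{thm1}
For every $\epsilon>0$ there is $r_0$ such that the following holds for all
$r\geq r_0$, $1\leq t\leq(\log2-\epsilon)r$, $0<p\leq1-\frac1r$ and $n\geq t$.
If $\GG_1,\ldots,\GG_r\subset2^{[n]}$ are $r$-cross $t$-intersecting, then
\[
 \mu_p(\GG_1)\cdots\mu_p(\GG_r)\leq p^{rt}.
\]
In particular $\mu_p(\GG)\leq p^t$ for every $r$-wise $t$-intersecting family
$\GG$, and here equality holds only if $\GG$ is a $t$-star.
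\end{thm}

The constant is sharp. If $t\geq r\log2$ then $(1-\frac1r)^t<\frac12$, so
$\FF_s^t$ beats the $t$-star when $s$ is large and $p$ is close to $1-\frac1r$.
At the critical bias we obtain the conjecture asymptotically for every $t$. Let
$m(r,t)$ be the supremum of $\mu_{1-1/r}(\GG)$ over all $n$ and all $r$-wise
$t$-intersecting families $\GG\subset2^{[n]}$.

\begin{thm}\label{thm2}
As $r\to\infty$ we have, uniformly in $t\geq1$,
\[
 m(r,t)=\max\left\{\left(1-\tfrac1r\right)^t,\ \tfrac12\right\}+o(1).
\]
\end{thm}

The transition at $t/r=\log2$ cannot be seen by comparing $\FF_0^t$ with
$\FF_1^t$. If $t/r\to\tau$, then at the critical bias
$\mu_p(\FF_1^t)/\mu_p(\FF_0^t)\to(2+\tau)/e$. So for $\log2<\tau<e-2$ and large
$r$, the $t$-star beats $\FF_1^t$ and is nevertheless not optimal. Taking $k/n$
slightly below $1-\frac1r$ and $n$ large, we see that the criterion proposed in
\cite[Conjecture~6.4]{FW} fails for these parameters.

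Theorem~\ref{thm1} also gives stability in the strong form conjectured for $r=3$
in \cite{T2023}, and a uniform result.

\begin{thm}\label{thm3}
For every $\epsilon>0$ there is $r_0$ such that the following hold for all
$r\geq r_0$ and $1\leq t\leq(\log2-\epsilon)r$.
\begin{enumerate}
\item[(i)] If $p\leq1-\frac1{r-1}$, then every $r$-wise $t$-intersecting family
$\GG$ with $\mu_p(\GG)>p^{t+1}$ is contained in a $t$-star.
\item[(ii)] If $\delta>0$, $n\geq n_0(r,\delta)$ and
$t\leq k\leq(1-\frac1{r-1}-\delta)n$, then every $r$-wise $t$-intersecting
family $\FF\subset\binom{[n]}k$ has $|\FF|\leq\binom{n-t}{k-t}$.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{thm1} we remove the last point of the ground set and
choose one of the $r$ families to miss it. We show that a suitable choice
preserves an inequality
\[
 \psi(\mu_p(\GG_1))+\cdots+\psi(\mu_p(\GG_r))\leq r\psi(p^t).
\]
Here $\psi$ is a Poisson quantile function while $n/r$ is bounded, and a Gaussian
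one afterwards. The model is Ehrhard's inequality \cite{Eh}, in particular its
proofs by Borell \cite{Bo} and van Handel \cite{vH}. The constant $\log2$ is the
one in Choi's bound \cite{Choi} for the median of a Poisson distribution, and we
use a related theorem of Berg and Pedersen \cite{BP}.

We do not settle the full conjecture. For $t>(\log2-\epsilon)r$ we treat only
the critical bias, and only asymptotically. Also $r_0$ comes from compactness,
and we give no explicit value.

\section{Preliminaries}
A family is \emph{increasing} if it is closed under taking supersets. It is
\emph{shifted} if replacing a point of a member by a smaller point outside that
member always gives a member. We call a family \emph{good} if it is nonempty,
increasing and shifted. Nonempty increasing $r$-cross $t$-intersecting families
can be made good by simultaneous shifting \cite{F87}. This keeps the
intersection property and the number of members of each size. We also use the
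following standard fact \cite[Theorem~2.38]{Gr}.

\begin{lemma}\label{la1}
If $\GG$ is increasing and $\gamma\geq1$, then
$\mu_{p^\gamma}(\GG)\leq\mu_p(\GG)^\gamma$.
\end{lemma}

For $\GG\subset2^{[n]}$ define two families on $[n-1]$ by
\[
 \GG^+:=\{G\setminus\{n\}:n\in G\in\GG\},\qquad
 \GG^-:=\{G\in\GG:n\notin G\}.
\]
Then $\mu_p(\GG)=p\mu_p(\GG^+)+q\mu_p(\GG^-)$. Suppose that $\GG$ is good. Then
$\GG^+$ is good and contains $\GG^-$. Either $\GG^-$ is good, or it is empty and
$\GG=\{[n]\}$. If $\GG_1,\ldots,\GG_r$ are $r$-cross $t$-intersecting, then for
each $i$ so are
\begin{equation}\label{eq:child}
 \GG_1^+,\ldots,\GG_{i-1}^+,\ \GG_i^-,\ \GG_{i+1}^+,\ldots,\GG_r^+.
\end{equation}

\begin{lemma}\label{la2}
Let $\GG\subset2^{[n]}$ be good.
\begin{enumerate}
\item[(i)] We have $\mu_p(\GG^+)-\mu_p(\GG^-)\leq1/(2\sqrt{npq})$.
\item[(ii)] Let $f_b$ be the proportion of the $(n-1-b)$-subsets of $[n-1]$ that
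lie in $\GG^+$, with $f_b=0$ for $b\geq n$. If $B$ is binomial with parameters
$n-1$ and $q$, then $\mu_p(\GG^+)=\E f_B$ and $\mu_p(\GG^-)\geq\E f_{B+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $X$ have distribution $\mu_p$. By shiftedness the covariance of the
events $X\in\GG$ and $i\in X$ is smallest for $i=n$, where it equals
$pq(\mu_p(\GG^+)-\mu_p(\GG^-))$. The sum of these $n$ covariances is at most
$\frac12\sqrt{npq}$ by the Cauchy--Schwarz inequality.

(ii) If $A\in\GG^+$ and $i\in[n-1]\setminus A$, then $A\cup\{i\}\in\GG^-$ by
shiftedness. Adding a random point to a random set, we see that $\GG^-$ contains
at least a proportion $f_{b+1}$ of the $(n-1-b)$-sets.
\end{proof}

We interpolate the Poisson distribution function. For $m>0$ and real $x$ let
\[
 H_m(x):=\frac1{\Gamma(x)}\int_m^\infty y^{x-1}e^{-y}\,dy,\qquad
 h_m(x):=\frac{\partial}{\partial x}H_m(x).
\]
These functions are real analytic in $(m,x)$. We have $H_m(0)=0$,
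$H_m(1)=e^{-m}$, and
\begin{equation}\label{eq:heat}
 H_m(x)-H_m(x-1)=\frac{m^{x-1}e^{-m}}{\Gamma(x)}
 =-\frac{\partial}{\partial m}H_m(x).
\end{equation}
Thus $H_m(k)=\sum_{b<k}\pi_b$ for integers $k\geq0$, where
$\pi_b:=e^{-m}m^b/b!$. The next lemma is proved in the Appendix.

\begin{lemma}\label{la3}
Let $m>0$.
\begin{enumerate}
\item[(i)] The function $h_m$ is positive on $(0,\infty)$. For $0<v\leq1$ the
ratio $R_{m,v}(x):=h_m(x-v)/h_m(x)$ is increasing on $(0,\infty)$, and
$R_{m,v}''<0$ there.
\item[(ii)] Let $x\geq1$ and $H_m(x)\geq\frac12$. Then
\[
 \chi(m,x,w):=\frac{H_m(x)-H_m(x-w)-wh_m(x)}{w^2}>0
 \qquad(0\leq w\leq1),
\]
where $\chi$ is extended to $w=0$ by continuity.
\end{enumerate}
\end{lemma}

In particular $H_m$ is an increasing bijection from $[0,\infty)$ to $[0,1)$. We
denote its inverse by $Q_m$. Then $Q_m(\alpha)$ is continuous in $(m,\alpha)$,
and smooth for $\alpha>0$.

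\begin{lemma}\label{la4}
Let $a_0,a_1,\ldots\in[0,1]$ and $x\geq1$. If $\sum_ba_b\pi_b=H_m(x)$, then
$\sum_ba_{b+1}\pi_b\geq H_m(x-1)$.
\end{lemma}
\begin{proof}
Write $H_m(x)=(1-u)H_m(k)+uH_m(k+1)$ with $k=\lfloor x\rfloor$ and $0\leq u<1$.
The second sum equals $\sum_b(b/m)a_b\pi_b$. Given the first sum, it is smallest
when $a_b=1$ for $b<k$, $a_k=u$, and $a_b=0$ for $b>k$. So it is at least
$(1-u)H_m(k-1)+uH_m(k)$. Since $R_{m,1}$ is increasing, $H_m(x-1)$ is a convex
function of $H_m(x)$, and the result follows.
\end{proof}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and
density.

\begin{lemma}\label{la5}
The following increasing functions are concave.
\begin{enumerate}
\item[(i)] $\Phi^{-1}(H_m(x))$ on $x>0$, for every $m>0$.
\item[(ii)] $\Phi^{-1}(a\Phi(z))$ on the real line, for $0<a\leq1$.
\item[(iii)] $S(z):=\Phi^{-1}(p\Phi(z)+q\Phi(z-w))$ on $z\leq z_1$, provided
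that $w,z_1\geq0$ and $wz_1\leq\log(p/q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a smooth function $\xi(s,x)$ satisfies $\partial_s\xi=A(s,\xi)$ and
$\xi(s_0,x)=x$. Then $u=\partial_x^2\xi$ vanishes at $s=s_0$ and satisfies
$\partial_su=A_\xi u+A_{\xi\xi}(\partial_x\xi)^2$. So for $s\geq s_0$ the
function $\xi(s,\cdot)$ is concave if $A_{\xi\xi}\leq0$ along the trajectories,
and convex if $A_{\xi\xi}\geq0$ along them.

(i) Let $\xi(s,x)=Q_s(H_m(x))$ for $s\geq m$. By \eqref{eq:heat} we have
$\partial_s\xi=\int_0^1R_{s,v}(\xi)\,dv$, so $\xi(s,\cdot)$ is concave by
Lemma~\ref{la3}. By the central limit theorem for the Poisson distribution,
$(\xi(s,x)-s)/\sqrt s\to\Phi^{-1}(H_m(x))$ as $s\to\infty$.

(ii) Let $y=\Phi^{-1}(a\Phi(z))\leq z$ and $L=\Phi/\varphi$. Then
$y'=a\varphi(z)/\varphi(y)=L(y)/L(z)$, and so
$y''/y'=yy'-z=(yL(y)-zL(z))/L(z)$. This is at most $0$, because
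$zL(z)=-1+\int_0^\infty ue^{zu-u^2/2}\,du$ is increasing.

(iii) For $0\leq v\leq w$ and $x\leq S(z_1)$ define $\xi=\xi(v,x)$ by
$p\Phi(\xi)+q\Phi(\xi-v)=\Phi(x)$. Then
\[
 \partial_v\xi=\frac1{1+(p/q)e^{v^2/2-v\xi}}.
\]
This is positive, so $\xi(v,x)\leq\xi(w,x)\leq z_1$. The right side is convex in
$\xi$ where $v\xi-v^2/2\leq\log(p/q)$, and hence for $\xi\leq z_1$. Thus
$\xi(w,\cdot)$ is increasing and convex, and $S$ is its inverse.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
The main step is the following inequality at the critical bias.

\begin{prop}\label{prop}
Let $0<\epsilon\leq\frac14$, and let $r$ be sufficiently large in terms of
$\epsilon$. Let $p=1-\frac1r$, and let $t$ be the largest integer with
$p^t\geq\frac12+\epsilon$. If $\GG_1,\ldots,\GG_r\subset2^{[n]}$ are good and
$r$-cross $t$-intersecting, then
\begin{equation}\label{eq:gauss}
 \sum_{j=1}^r\Phi^{-1}\bigl((1-\epsilon)\mu_p(\GG_j)\bigr)
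 \leq r\,\Phi^{-1}\bigl((1-\epsilon)p^t\bigr).
\end{equation}
The inequality is strict if
\begin{equation}\label{eq:strict}
 n>t\quad\text{and}\quad\GG_j^+\neq\GG_j^-\text{ for all }j.
\end{equation}
\end{prop}

\begin{proof}
We first choose some constants, all depending only on $\epsilon$. Put
\[
 \theta_1=1-\epsilon,\qquad z_0=\Phi^{-1}(\tfrac12+\tfrac\epsilon4)>0,\qquad
 z_1=\Phi^{-1}(\theta_1).
\]
Choose $m_1\geq1$ such that
\begin{equation}\label{eq:m1}
 m_1^{-1/2}\leq\min\{\epsilon/4,\ z_0\varphi(z_1)\},
\end{equation}
and let $I=[\frac15,m_1]$. The set
\[
 D=\{(m,x):m\in I,\ x\geq1,\ \tfrac12\leq H_m(x)\leq\tfrac45\}
\]
is compact. Let $C$ be an upper bound for $|h_m(x')|$ and $|h_m'(x')|$ when
$(m,x)\in D$ and $|x'-x|\leq1$. By Lemma~\ref{la3}(ii) and compactness, there are
$c>0$ and $0<\beta<\min\{\frac12,\frac c{16C}\}$ such that
\begin{equation}\label{eq:chi}
 \chi(m,x',w)\geq c\quad\text{for }(m,x)\in D,\ |x'-x|\leq\beta,\ 0\leq w\leq1.
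\end{equation}
Next choose $\theta_0\in[\theta_1,1)$ so close to $1$ that
\begin{equation}\label{eq:theta}
 Q_m(\theta_0\alpha)\geq Q_m(\alpha)-\beta
 \quad\text{for }m\in I,\ 0\leq\alpha\leq\tfrac45,
\end{equation}
and put $K=\max_{m\in I}Q_m(\theta_0)$. The factors $\theta_0$ and $\theta_1$
keep all quantiles bounded above, even for families of measure close to $1$.

From now on $r$ is large in terms of these constants. We write $\mu=\mu_p$ and
\[
 q=1/r,\qquad\kappa=-\log p,\qquad M=p^t,\qquad n_1=\lfloor m_1/\kappa\rfloor.
\]
By the maximality of $t$ we have $\frac12+\epsilon\leq M\leq\frac45$. Hence
$\frac15<t\kappa<1$, so $t\leq n_1$, and $n\kappa\in I$ for $t\leq n\leq n_1$.
Note that $H_{n\kappa}(1)=p^n$.

\begin{claim}\label{cl1}
Let $t<n\leq n_1$ and $m=(n-1)\kappa$. If $\GG\subset2^{[n]}$ is good, then
\[
 Q_m(\theta_0\mu(\GG^+))-Q_m(\theta_0\mu(\GG^-))\leq1+\beta.
\]
\end{claim}
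\begin{proof}
Let $f_b$ and $B$ be as in Lemma~\ref{la2}(ii), and put
\[
 x=Q_m\Bigl(\theta_0\sum_bf_b\pi_b\Bigr),\qquad
 y=Q_m\Bigl(\theta_0\sum_bf_{b+1}\pi_b\Bigr).
\]
Then $y\geq x-1$, by Lemma~\ref{la4} if $x\geq1$ and trivially otherwise. We can
write $B=\sum_{i<n}\min\{Z_i,1\}$, where the $Z_i$ are independent Poisson
variables of mean $\kappa$. Then $B\neq\sum Z_i$ with probability at most
$(n-1)\kappa^2\leq m_1\kappa$. Hence
\[
 \theta_0\mu(\GG^+)\leq H_m(x)+m_1\kappa,\qquad
 \theta_0\mu(\GG^-)\geq H_m(y)-m_1\kappa.
\]
The claim follows, since $\kappa\to0$ as $r\to\infty$ and $Q_m(\alpha)$ is
uniformly continuous on $I\times[0,\theta_0]$.
\end{proof}

\begin{claim}\label{cl2}
For $m\in I$ and $0\leq w\leq1-\beta$, the function
\[
 T(x):=Q_{m+\kappa}\bigl(pH_m(x)+qH_m(x-w)\bigr)
\]
is concave on $[1-\beta,K]$.
\end{claim}
\begin{proof}
Regard $q$ as a real variable near $0$, with $p=1-q$ and $\kappa=-\log(1-q)$.
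Then $T$ is smooth in $(x,m,w,q)$, and $T(x)=x$ at $q=0$. By \eqref{eq:heat},
\[
 \frac{\partial T}{\partial q}\Big|_{q=0}
 =\frac{H_m(x-w)-H_m(x-1)}{h_m(x)}=\int_w^1R_{m,v}(x)\,dv.
\]
Thus $T''(x)=q\int_w^1R_{m,v}''(x)\,dv+O(q^2)$, uniformly on the compact set of
triples $(x,m,w)$ under consideration. On this set the integral is continuous
and negative by Lemma~\ref{la3}(i), so it is bounded away from $0$.
\end{proof}

\begin{claim}\label{cl3}
If $t\leq n\leq n_1$, then all good $r$-cross $t$-intersecting families
$\GG_1,\ldots,\GG_r\subset2^{[n]}$ satisfy
\begin{equation}\label{eq:poisson}
 \sum_{j=1}^rQ_{n\kappa}(\theta_0\mu(\GG_j))\leq r\,Q_{n\kappa}(\theta_0M),
\end{equation}
with strict inequality under \eqref{eq:strict}.
\end{claim}
\begin{proof}
We use induction on $n$. If $n=t$ then every $\GG_j$ is $\{[t]\}$, and equality
holds. Let $n>t$. If every $\GG_j^-$ is empty, then $\mu(\GG_j)=p^n<M$ for all
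$j$ and we are done. Otherwise put $m=(n-1)\kappa$ and
\[
 x_j=Q_m(\theta_0\mu(\GG_j^+)),\qquad y_j=Q_m(\theta_0\mu(\GG_j^-)),\qquad
 X=Q_m(\theta_0M).
\]
Since $\mu(\GG_j^+)\geq p^{n-1}=H_m(1)$ and $p^{n-1}\leq M\leq\frac45$, it
follows from \eqref{eq:theta} that $1-\beta\leq x_j\leq K$.

Let $d$ be the minimum of $x_i-y_i$ over those $i$ with
$\GG_i^-\neq\emptyset$. By Claim~\ref{cl1} we have $0\leq d\leq1+\beta$, and
$d>0$ under \eqref{eq:strict}. Apply the induction hypothesis to
\eqref{eq:child} for a minimizing $i$. This gives $\sum_jx_j-d\leq rX$, that is,
\[
 \bar x:=\frac1r\sum_{j=1}^rx_j\leq X+qd=:x'.
\]

Put $w=\min\{d,1-\beta\}$. Then $y_j\leq x_j-w$ for all $j$. Indeed, this follows
from the choice of $d$ if $\GG_j^-\neq\emptyset$, and otherwise from $y_j=0$ and
$x_j\geq1-\beta$. Therefore
\[
 \theta_0\mu(\GG_j)\leq pH_m(x_j)+qH_m(x_j-w).
\]
The function $T$ of Claim~\ref{cl2} is increasing on $[1-\beta,\infty)$. So by
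that claim the left side of \eqref{eq:poisson} is at most
$\sum_jT(x_j)\leq rT(\bar x)\leq rT(x')$. It remains to show that
\[
 \Delta:=pH_m(x')+qH_m(x'-w)-H_m(X)
\]
is at most $0$, and negative if $d>0$.

Since $H_m(1)\leq M$ we have $(m,Q_m(M))\in D$. By \eqref{eq:theta}, and since
$qd\leq2q\leq\beta$, both $X$ and $x'$ lie within $\beta$ of $Q_m(M)$. Taylor's
theorem and \eqref{eq:chi} now give
\begin{align*}
 \Delta&=\bigl(H_m(x')-H_m(X)\bigr)-q\bigl(H_m(x')-H_m(x'-w)\bigr)\\
 &\leq qd\,h_m(x')+Cq^2d^2-q\bigl(wh_m(x')+cw^2\bigr)\\
 &\leq q\bigl(C(d-w)+Cqd^2-cw^2\bigr).
\end{align*}
If $w=d$ this equals $qd^2(Cq-c)$, which has the required sign. Otherwise
$w=1-\beta>\frac12$ and $d-w\leq2\beta$, so
$\Delta\leq q(\frac c8+4Cq-\frac c4)<0$.
\end{proof}

By Lemma~\ref{la5}(i) and (ii), the function
$\Phi^{-1}\bigl((\theta_1/\theta_0)H_{n\kappa}(x)\bigr)$ is strictly increasing
and concave on $x>0$. So Jensen's inequality turns \eqref{eq:poisson} into
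\eqref{eq:gauss}, and it preserves strictness. This proves the proposition for
$n\leq n_1$.

\begin{claim}\label{cl4}
Let $n>n_1$. If the proposition holds for $n-1$, then it holds for $n$.
\end{claim}
\begin{proof}
We may assume that $\mu(\GG_l)\geq M$ for some $l$, as otherwise
\eqref{eq:gauss} holds strictly. Put
\[
 x_j=\Phi^{-1}(\theta_1\mu(\GG_j^+)),\qquad
 y_j=\Phi^{-1}(\theta_1\mu(\GG_j^-)),\qquad Z=\Phi^{-1}(\theta_1M),
\]
where $\Phi^{-1}(0)=-\infty$. Then $x_j\leq z_1$. Also $Z\geq z_0$, because
$\theta_1M\geq(1-\epsilon)(\frac12+\epsilon)\geq\frac12+\frac\epsilon4$.

Let $w=\min_j(x_j-y_j)$. We first show that $w\leq z_0$. Since
$npq\geq n\kappa/2>m_1/2$, Lemma~\ref{la2}(i) gives
$\mu(\GG_l^+)-\mu(\GG_l^-)\leq m_1^{-1/2}$. By \eqref{eq:m1} we get
$\theta_1\mu(\GG_l^-)\geq\frac12$, so $0\leq y_l\leq x_l\leq z_1$. Using
\eqref{eq:m1} again,
\[
 w\leq x_l-y_l\leq m_1^{-1/2}/\varphi(z_1)\leq z_0.
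\]

In particular $w$ is finite, so $\GG_i^-\neq\emptyset$ for a minimizing $i$. The
hypothesis applied to \eqref{eq:child} gives
$\bar x:=\frac1r\sum_jx_j\leq Z+qw$. As $r$ is large we have
$z_0z_1\leq\log(r-1)=\log(p/q)$, and Lemma~\ref{la5}(iii) applies. The left side
of \eqref{eq:gauss} is therefore at most
\[
 \sum_{j=1}^rS(x_j)\leq rS(\bar x)\leq rS(Z+qw)
 =r\,\Phi^{-1}\bigl(p\Phi(Z+qw)+q\Phi(Z-pw)\bigr).
\]
Now $Z-pw\geq0$, and $\Phi$ is strictly concave on $[0,\infty)$. So the last
expression is at most $rZ$. It is smaller if $w>0$, which is the case under
\eqref{eq:strict}.
\end{proof}

The proposition follows by induction on $n$.
\end{proof}

We now deduce Theorem~\ref{thm1}. Put $p_*=1-\frac1r$. If
$t\leq(\log2-\epsilon)r$ and $r$ is large, then
$p_*^t\geq\frac12+\frac\epsilon3$. After renaming $\epsilon$, it suffices to
prove the theorem under the assumption
\begin{equation}\label{eq:hyp}
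 p_*^t\geq\tfrac12+\epsilon,\qquad0<\epsilon\leq\tfrac14,\qquad
 r\geq r_0(\epsilon).
\end{equation}

We may assume that the families are nonempty and increasing. A family attaining
equality is automatically increasing once the bound is proved. By
Lemma~\ref{la1} it is enough to treat $p=p_*$, and equality at a smaller $p$
forces equality at $p_*$. Let $t'\geq t$ be the largest integer with
$p^{t'}\geq\frac12+\epsilon$. Add $t'-t$ new points to the ground set and to all
members, and then shift. We obtain good $r$-cross $t'$-intersecting families
$\GG_j'$ with $\mu_p(\GG_j')=p^{t'-t}\mu_p(\GG_j)$. Since $\log\Phi$ is increasing
and concave, Proposition~\ref{prop} gives $\prod_j\mu_p(\GG_j')\leq p^{rt'}$.
This is the required inequality.

Finally let $\GG$ be $r$-wise $t$-intersecting with $\mu_p(\GG)=p^t$, and define
$\GG'$ as above. As long as the ground set has more than $t'$ points, the
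strictness statement forces $(\GG')^+=(\GG')^-$. So we may delete the last point
without changing the measure or the intersection property. It follows that
$[t']\in\GG'$. Hence $\GG$ has a member of size $t$. Every member of $\GG$
contains this set, and since $\mu_p(\GG)=p^t$, the family $\GG$ is a $t$-star.
\qed

\section{Proof of Theorem~\ref{thm2}}
Let $p=1-\frac1r$. The $t$-star shows that $m(r,t)\geq p^t$. By the central limit
theorem $\mu_p(\FF_s^t)\to\frac12$ as $s\to\infty$, so $m(r,t)\geq\frac12$.

For the upper bound fix $0<\epsilon\leq\frac14$, let $r$ be large, and let $t'$
be the largest integer with $p^{t'}\geq\frac12+\epsilon$. We proved
Theorem~\ref{thm1} under \eqref{eq:hyp}, so $m(r,t)=p^t$ for $t\leq t'$. For
$t>t'$ we have
\[
 m(r,t)\leq m(r,t')=p^{t'}<(\tfrac12+\epsilon)/p\leq\tfrac12+2\epsilon.
\]
Since $\epsilon$ is arbitrary, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm3}}
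(i) We use a well-known observation. If $r-1$ members of $\GG$ have exactly $t$
common points, then every member contains these points. So if $\GG$ lies in no
$t$-star, it is $(r-1)$-wise $(t+1)$-intersecting. For large $r$ we have
$t+1\leq(\log2-\frac\epsilon2)(r-1)$, and Theorem~\ref{thm1} gives
$\mu_p(\GG)\leq p^{t+1}$.

(ii) Let $p_1=1-\frac1{r-1}-\delta$, which we may assume to be positive, and let
$k_1=\lfloor p_1n\rfloor$. Fix $p$ with $p_1<p\leq1-\frac1{r-1}$ and
$p^{t+1}<p_1^t$. Suppose that $|\FF|>\binom{n-t}{k-t}$, and let $\GG$ consist of
all supersets of members of $\FF$. Then $\GG$ lies in no $t$-star, so
$\mu_p(\GG)\leq p^{t+1}$ by (i).

On the other hand, apply the Kruskal--Katona theorem to the complements of the
members of $\FF$. For every $l\geq k_1$ it shows that $\GG$ has at least
$\binom{n-t}{l-t}\geq(p_1^t-o(1))\binom nl$ members of size $l$, as
$n\to\infty$. A $\mu_p$-random set has size at least $k_1$ with probability
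$1-o(1)$. Hence $\mu_p(\GG)\geq p_1^t-o(1)$, a contradiction for large $n$.
\qed

\section{Appendix}
Here we prove Lemma~\ref{la3}. Fix $m>0$, and write $H=H_m$, $h=h_m$ and
$R_v=R_{m,v}$. Define
\[
 c_j:=\int_0^\infty\frac{e^{-mu}}{(1+u)^{j+1}}\,du\quad(j\geq-1),\qquad
 W(x):=\sum_{j\geq0}\frac{c_j}{x+j}.
\]
Since $0<c_j\leq1/j$ for $j\geq1$, the function $W$ is meromorphic, with simple
poles at $0,-1,-2,\ldots$.

\begin{claim}\label{app1}
We have $h(x)=m^xe^{-m}W(x)/\Gamma(x)$. In particular $h>0$ on $(0,\infty)$.
\end{claim}
\begin{proof}
By analytic continuation we may assume that $x>0$. As a function of $m$,
$H_m(x)$ has Laplace transform $(1-(1+u)^{-x})/u$. So $h_m(x)$ has transform
$(1+u)^{-x}\cdot\log(1+u)/u$. The second factor is the transform of
$E(y):=\int_y^\infty e^{-s}s^{-1}\,ds$. Hence
\begin{align*}
 h(x)&=\frac1{\Gamma(x)}\int_0^my^{x-1}e^{-y}E(m-y)\,dy\\
 &=\frac{m^xe^{-m}}{\Gamma(x)}\int_0^1b^{x-1}e^{m(1-b)}E(m(1-b))\,db.
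\end{align*}
Now substitute
\[
 e^{m(1-b)}E(m(1-b))=\int_0^\infty\frac{e^{-mu}}{1+u-b}\,du=\sum_{j\geq0}c_jb^j
\]
and integrate term by term.
\end{proof}

On each interval $(-j-1,-j)$ the function $W$ decreases strictly from $+\infty$
to $-\infty$. Let $-\zeta_j$ be its zero there.

\begin{claim}\label{app2}
We have $\zeta_{k+1}>\zeta_k+1$ for all $k\geq0$.
\end{claim}
\begin{proof}
Integration by parts gives $jc_j=1-mc_{j-1}$ for $j\geq0$. So
\[
 e_j:=(j+1)c_{j+1}-jc_j=m(c_{j-1}-c_j).
\]
By the Cauchy--Schwarz inequality $c_j^2<c_{j-1}c_{j+1}$, and thus $e_j/c_j$ is
strictly decreasing. Summation by parts gives
\[
 (x-1)W(x-1)-xW(x)=\sum_{j\geq1}jc_j\Bigl(\frac1{x+j}-\frac1{x+j-1}\Bigr)
 =-\sum_{j\geq0}\frac{e_j}{x+j}.
\]
Let $x=-\zeta_k$. Since $W(x)=0$ we get
\[
 (x-1)W(x-1)=\sum_{j\geq0}\Bigl(\frac{e_k}{c_k}-\frac{e_j}{c_j}\Bigr)
 \frac{c_j}{x+j},
\]
and every term with $j\neq k$ is positive. Hence $W(x-1)<0$, which means that
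$-\zeta_{k+1}<x-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la3}(i)]
The partial sum $\sum_{j=0}^Nc_j/(x+j)$ is a constant multiple of
$\prod_{j<N}(x+\zeta_{j,N})/\prod_{j\leq N}(x+j)$, where $j<\zeta_{j,N}<j+1$ and
$\zeta_{j,N}\to\zeta_j$ as $N\to\infty$. So for $x>0$ and $x\neq v$,
\[
 \frac{W(x-v)}{W(x)}=\prod_{j\geq0}\frac{(x-v+\zeta_j)(x+j)}{(x+\zeta_j)(x-v+j)}.
\]
The passage to the limit is justified because the $j$th factor is $1+O(j^{-2})$,
uniformly in $N$. By Claim~\ref{app1} and Gauss's product formula for $\Gamma$,
\[
 R_v(x)=\lim_{N\to\infty}\Bigl(\frac Nm\Bigr)^v
 \prod_{j=0}^N\Bigl(1-\frac v{x+\zeta_j}\Bigr).
\]
The finite product equals $1-\sum_{j=0}^Na_{j,N}/(x+\zeta_j)$, where
\[
 a_{j,N}=v\prod_{0\leq k\leq N,\ k\neq j}\Bigl(1-\frac v{\zeta_k-\zeta_j}\Bigr).
\]
These coefficients are positive, by Claim~\ref{app2} and since $v\leq1$. So the
finite products are increasing and concave on $(0,\infty)$. Moreover
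\[
 a_{0,N}\geq v\Bigl(1-\frac v{\zeta_1-\zeta_0}\Bigr)
 \prod_{k=2}^N\Bigl(1-\frac vk\Bigr),
\]
so $(N/m)^va_{0,N}\geq a$ for some $a>0$ independent of $N$. Hence
$R_v(x)+a/(x+\zeta_0)$ is nondecreasing and concave on $(0,\infty)$, where the
point $x=v$ is covered by continuity. This gives $R_v'>0$ and $R_v''<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la3}(ii)]
Let $\nu(x)$ be the median of the gamma distribution with shape $x$ and scale
$1$, so that $H_{\nu(x)}(x)=\frac12$. Berg and Pedersen \cite{BP} proved that
\[
 0<\nu'(x)<1\quad\text{for all }x>0.
\]
Let $x_0=Q_m(\frac12)\leq x$, so that $\nu(x_0)=m$. Implicit differentiation,
using \eqref{eq:heat} and Claim~\ref{app1}, gives $\nu'(x_0)=mW(x_0)$. Since $W$
decreases on $(0,\infty)$ we get $mW(x)<1$, that is, $h(x)<H(x)-H(x-1)$. In other
words, the function
\[
 F(w):=w^2\chi(m,x,w)=\int_0^w\bigl(h(x-v)-h(x)\bigr)\,dv
\]
satisfies $F(1)>0$.

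As every $R_v$ is increasing, $\log h$ is concave on $(0,\infty)$. So
$\log h(x-v)-\log h(x)$ is a concave function of $v\in[0,1)$. It vanishes at $0$,
and it is positive somewhere because $F(1)>0$. Therefore its derivative at $0$ is
positive, and it changes sign at most once. The first fact gives
$\chi(m,x,0)=-h'(x)/2>0$. The second shows that $F$ first increases and then
possibly decreases. Since $F(0)=0$ and $F(1)>0$, we have $F>0$ on $(0,1]$.
\end{proof}

\end{document}
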